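# A short proof that source resolvability codes yield multiple-access resolvability codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sultana and Chou showed that black-box source resolvability codes and two-universal hash functions suffice to achieve the whole resolvability region of a binary-input multiple access channel. We give a self-contained proof of about one page, made of one application of Jensen's inequality, the law of large numbers, and one recursion. It holds for any number of transmitters and any finite alphabets, needs no rate splitting, and counts the hash seeds in the rate. The original coding scheme is a special case.

## 1. The problem and previous work

All alphabets are finite and logarithms are to base 2. For $S\subseteq[L]=\{1,\dots,L\}$, write $X_S=(X_l)_{l\in S}$ for random variables, and $R_S=\sum_{l\in S}R_l$ for rates and lengths. Let $d(P,Q)=\frac12\sum_x|P(x)-Q(x)|$. This metric is subadditive over product laws, and it does not increase when the same random map is applied to both laws.

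Fix a memoryless multiple access channel $W(z|x_1,\dots,x_L)$ and a target output law $q$. In a *resolvability code* of length $n$, each transmitter maps its own independent uniform bits to $n$ channel inputs. A tuple $(R_l)$ is *achievable* if there are codes in which transmitter $l$ uses at most $nR_l+o(n)$ bits and the output law is at distance $o(1)$ from $q^{\otimes n}$. The *resolvability region* is the closure of the set of achievable tuples. A *source resolvability code* maps uniform bits to a word whose law is at distance $o(1)$ from a prescribed i.i.d. law.

Call $(T,X_1,\dots,X_L,Z)$ *admissible* if, given each value of $T$, the $X_l$ are independent, $Z$ is the output of $W$ on these inputs, and $Z$ has law $q$. Consider the inequalities

$$
R_S\ \ge\ I(X_S;Z\mid T)\qquad\text{for all }S\subseteq[L]. \tag{1}
$$

For $L=2$, Frey, Bjelaković and Stańczak [2, Theorem 1] proved that the resolvability region consists of the pairs satisfying (1) for some admissible tuple. Their work builds on Han and Verdú [3] and Steinberg [4], and their codes are random. We use only their converse, and only to know that (1) describes the whole region.

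Explicit codes were known for one transmitter [5] and for symmetric multiple access channels [6]. The general result is the following.

**Theorem A (Sultana and Chou [1, Theorem 3]).** *For every two-user channel with binary inputs, the block-Markov scheme of [1, Section IV], built only from black-box source resolvability codes and two-universal hash functions, achieves the entire resolvability region. No time-sharing is used for pairs that satisfy (1) with $T$ constant.*

The simplest proof I know of is the original one. It distinguishes two cases and uses rate splitting. It imports a distributed leftover hash lemma and a simultaneous smoothing lemma for min-entropies. It then controls the dependence between $k$ blocks with five lemmas, obtaining an error bound that grows like $k6^k$. A second pass through the argument treats $L$ users, by time-sharing between the vertices of a contrapolymatroid [1, Theorem 5].

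### What is new

1. **One recursion replaces the five dependence lemmas** [1, Lemmas 3–7]. We compare the joint law of the hash functions, all past outputs and the current state with a single product law. The error is then linear in $k$.
2. **Every point of the region is treated directly.** The hash lengths are read off from the desired rates, and the condition for hashing to work turns out to be (1) itself. Rate splitting, the case distinction and polymatroids are not needed.
3. **No hashing or smoothing result is imported.** Min-entropies and typical sets do not appear.
4. **The conclusion is stronger.** It covers all finite alphabets. For every $L$ it avoids time-sharing when $T$ is constant. It also pays for the hash seeds, which [1] leaves out of the rate.

The encoder is that of [1], which follows [5]. The calculation in Lemma 2 is the fidelity argument that Yassaee, Aref and Gohari gave for random binning [7, Appendix A]; we use the fact that it needs only collision probabilities. Distributed hashing has been used without rate splitting for a different problem in [8]. The recursion is a hybrid argument of the kind familiar from pseudorandom generators [9, 10].

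Sections 2 and 3 contain the construction and its complete proof. Section 4 checks that the particular scheme of [1] is an instance. Sections 5 and 6 are supplements, not needed for Theorem A: they give explicit components and a variant without block-Markov chaining.

## 2. The construction

Fix an admissible tuple, rates $(R_l)$ satisfying (1), and $\xi>0$.

**The ideal block.** Fix a sequence $t_1,\dots,t_N$ in the support of $T$ in which each $t$ occurs $N\Pr[T=t]+O(1)$ times. Let $(\mathbf X_1,\dots,\mathbf X_L,\mathbf Z)$ consist of $N$ independent letters, the $j$th distributed as $(X_1,\dots,X_L,Z)$ given $T=t_j$. The words $\mathbf X_l$ are independent, and $\mathbf Z$ has law $Q=q^{\otimes N}$. If $T$ is constant, the letters are i.i.d. and there is no time-sharing.

**Lengths.** Choose any integers

$$
s_l=N\big(H(X_l|T)+\xi\big)+o(N),\qquad a_l=N\big(H(X_l|T)-R_l-\xi\big)+o(N). \tag{2}
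$$

Put $r_l=\max(a_l,0)$ and $m_l=s_l-r_l$. For large $N$,

$$
0<m_l\le N(R_l+2\xi)+o(N).
$$

**Black boxes.** Transmitter $l$ has two components.

- A source code $e_l:\{0,1\}^{s_l}\to\mathcal X_l^N$ whose output on a uniform input is at distance $o(1)$ from the law of $\mathbf X_l$. For constant $T$, this is any source resolvability code of rate $H(X_l)+\xi$. In general, use one such code of rate $H(X_l|T=t)+\xi$ on the positions $\{j:t_j=t\}$, for each $t$. Let $\delta_N\to0$ be the sum of the $L$ distances.
- A random function $G_l:\mathcal X_l^N\to\{0,1\}^{r_l}$ that is *two-universal* [11], meaning that $\Pr[G_l(x)=G_l(x')]\le2^{-r_l}$ whenever $x\ne x'$. Standard families need only $O(N)$ seed bits (see Section 5).

**Encoder.** Transmitter $l$ draws $G_l$ and a uniform state $C_l^0\in\{0,1\}^{r_l}$ once. In block $i=1,\dots,k$ it draws a uniform $M_l^i\in\{0,1\}^{m_l}$, sends the word $X_l^i$, and updates its state:

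$$
X_l^i=e_l\big(C_l^{i-1}\,\|\,M_l^i\big),\qquad C_l^i=G_l(X_l^i). \tag{3}
$$

All draws are independent, and $\|$ denotes concatenation. Let $Z^i\in\mathcal Z^N$ be the channel output in block $i$. Write $G=(G_l)_l$ and $C^i=(C^i_l)_l$.

**Theorem 1.** *There is a sequence $\eta_N\to0$, independent of $k$ and of the black boxes, such that*

$$
d\big(P_{G,Z^1,\dots,Z^k},\ P_G\times q^{\otimes kN}\big)\ \le\ k(\delta_N+\eta_N). \tag{4}
$$

*The rate of transmitter $l$, including a hash seed of $O(N)$ bits, is at most $R_l+2\xi+O(1/k)+o(1)$. Hence these codes achieve, in the closure, every tuple satisfying (1). They use no time-sharing when $T$ is constant.*

If seeds are not counted, as in [1], any two-universal family may be used.

## 3. Proof of Theorem 1

### Step 1: a hashing inequality

**Lemma 2.** *Let $X=(X_l)_{l\in J}$ and $Z$ be finite random variables with joint law $p$. Let $G_l$, $l\in J$, be two-universal with $r_l$ output bits, independent of each other and of $(X,Z)$. Put $G(X)=(G_l(X_l))_{l\in J}$, let $\mu$ be uniform on $\{0,1\}^{r_J}$, and let*

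$$
\Lambda=\sum_{\emptyset\ne S\subseteq J}2^{r_S}\,p(X_S|Z).
$$

*Then*

$$
d\big(P_{G,Z,G(X)},\ P_G\times P_Z\times\mu\big)^2\ \le\ 1-\Big(\mathbb E\big[(1+\Lambda)^{-1/2}\big]\Big)^2 .
$$

*Proof.* Call the two laws $P$ and $P^*$. Their ratio $P/P^*$ at the random point $(G,Z,G(X))$ is

$$
\rho=2^{r_J}\sum_{x'}p(x'|Z)\,\mathbf 1\{G(x')=G(X)\}.
$$

Condition on $(X,Z)$, and group the $x'$ according to the set $S=\{l:x'_l=X_l\}$. The group with set $S$ has total weight at most $p(X_S|Z)$, which we read as $1$ for $S=\emptyset$. Each of its members satisfies $G(x')=G(X)$ with probability at most $2^{-(r_J-r_S)}$. Therefore $\mathbb E[\rho\mid X,Z]\le1+\Lambda$.

Since $u\mapsto u^{-1/2}$ is convex and decreasing, Jensen's inequality gives

$$
F:=\sum\sqrt{PP^*}=\mathbb E\big[\rho^{-1/2}\big]\ \ge\ \mathbb E\big[(1+\Lambda)^{-1/2}\big].
$$

Finally, by Cauchy–Schwarz,

$$
2d(P,P^*)=\sum\big|\sqrt P-\sqrt{P^*}\big|\,\big(\sqrt P+\sqrt{P^*}\big)\le\sqrt{(2-2F)(2+2F)}=2\sqrt{1-F^2}.\qquad\square
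$$

### Step 2: the ideal block

Apply Lemma 2 to the ideal block with $J=\{l:r_l>0\}$. The other transmitters have empty hash values. Since $r_l=a_l$ for $l\in J$,

$$
\Lambda\le\Lambda_N:=\sum_{\emptyset\ne S\subseteq[L]}2^{a_S}\,p(\mathbf X_S|\mathbf Z).
$$

The variable $\log p(\mathbf X_S|\mathbf Z)$ is a sum of $N$ independent, uniformly bounded terms, with total mean $-NH(X_S|Z,T)+O(1)$. Also $\sum_{l\in S}H(X_l|T)=H(X_S|T)$, by conditional independence. For nonempty $S$, the weak law of large numbers, (2) and (1) therefore give

$$
\frac1N\log\big(2^{a_S}p(\mathbf X_S|\mathbf Z)\big)\ \longrightarrow\ I(X_S;Z|T)-R_S-|S|\xi\ \le\ -\xi \tag{5}
$$

in probability. So $\Lambda_N\to0$ in probability. By Lemma 2 and bounded convergence,

$$
d\big(P_{G,\mathbf Z,G(\mathbf X)},\ P_G\times Q\times\mu\big)\ \le\ \eta_N:=\sqrt{1-\big(\mathbb E[(1+\Lambda_N)^{-1/2}]\big)^2}\ \longrightarrow\ 0. \tag{6}
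$$

### Step 3: the errors add

Define

$$
\Delta_i=d\big(P_{G,Z^1,\dots,Z^i,C^i},\ P_G\times Q^{\otimes i}\times\mu\big).
$$

In block 1 the source codes receive independent uniform inputs. The transmitted words are thus independent of $G$, and their joint law is within $\delta_N$ of that of $\mathbf X$. Replacing them by $\mathbf X$ moves the law of $(G,Z^1,C^1)$ by at most $\delta_N$. Hence (6) gives

$$
\Delta_1\le\delta_N+\eta_N .
$$

Running block $i+1$ is a random map

$$
(g,z^1,\dots,z^i,c)\ \longmapsto\ (g,z^1,\dots,z^i,z^{i+1},c'),
$$

in which $(z^{i+1},c')$ is generated from $(g,c)$ alone, by the same rule as in block 1. Apply this map to the two laws in the definition of $\Delta_i$. Their images are at distance at most $\Delta_i$.

- The first image is the true law of $(G,Z^1,\dots,Z^{i+1},C^{i+1})$.
- In the second image, $(g,z^{i+1},c')$ has the law of $(G,Z^1,C^1)$ and is independent of $(z^1,\dots,z^i)\sim Q^{\otimes i}$. This image is therefore at distance exactly $\Delta_1$ from $P_G\times Q^{\otimes(i+1)}\times\mu$.

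The triangle inequality gives

$$
\Delta_{i+1}\le\Delta_i+\Delta_1 .
$$

So $\Delta_k\le k(\delta_N+\eta_N)$, and discarding $C^k$ proves (4).

It remains to count bits. The $kN$ symbols of transmitter $l$ are a deterministic function of $km_l+O(N)$ private uniform bits, where the second term pays for $C_l^0$ and $G_l$. This is the stated rate. For an arbitrary length $n$, take $N=\lceil n/k\rceil$ and drop the last $kN-n$ symbols. For fixed $k$ and $\xi$, the error tends to zero as $n\to\infty$. Letting $k\to\infty$ and $\xi\to0$ puts $(R_l)$ in the closure of the achieved tuples. $\blacksquare$

## 4. The scheme of Sultana and Chou is a special case

With $L=2$, Theorem 1 already gives the reduction and the time-sharing claim of Theorem A. Since Theorem A names a particular scheme, which uses rate splitting, we check that this scheme is covered too.

**The scheme.** Let $X,Y$ be independent binary inputs with output law $q$.

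- If $I(XY;Z)=I(X;Z)+I(Y;Z)$, the scheme uses $(X_1,X_2)=(X,Y)$.
- Otherwise, following [12], it writes $Y=\max(U,V)$ with $U,V,X$ independent. It uses three virtual inputs $(X_1,X_2,X_3)=(U,X,V)$ to the channel $W(z|x,\max(u,v))$. The second transmitter runs the encoders for both $U$ and $V$.

In both cases, Algorithms 1 and 2 of [1] are the encoder (3). The source codes have rate $H(X_l)+\epsilon_1/2$ and the hashes have rate $H(X_l|Z,X_{[l-1]})-\epsilon_1/2$, where $\epsilon_1/2\to\xi$. (We round lengths, read a negative hash length as zero, and ignore bits beyond a source code's input length.) These are the lengths (2) for constant $T$ and

$$
R_l=I(X_l;Z,X_{[l-1]}).
$$

These rates satisfy (1), because independence and the chain rule give

$$
R_S\ \ge\ \sum_{l\in S}I(X_l;Z,X_{S\cap[l-1]})=I(X_S;Z),
$$

with equality for $S=[L]$. So Theorem 1 applies.

**The rates it reaches.** In the first case we obtain the only corner of the region (1). In the second, the two real transmitters have rates $I(X;Z,U)$ and $I(XY;Z)-I(X;Z,U)$. Here $\pi=\Pr[Y=0]$ lies in $(0,1)$, and the possible splits are

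$$
\Pr[U=0]=\pi^{\theta},\qquad \Pr[V=0]=\pi^{1-\theta},\qquad 0\le\theta\le1 .
$$

At $\theta=0$ the variable $U$ is constant, and at $\theta=1$ it equals $Y$. By continuity, $I(X;Z,U)$ takes every value between $I(X;Z)$ and $I(X;Z|Y)$. Thus the whole segment between the two corners is achieved without time-sharing.

Finally, for any admissible $(T,X,Y,Z)$, a pair satisfying (1) dominates

$$
\lambda\big(I(X;Z|T),\,I(Y;Z|X,T)\big)+(1-\lambda)\big(I(X;Z|Y,T),\,I(Y;Z|T)\big)
$$

for some $\lambda\in[0,1]$. For constant $T$, this is one of the points just achieved. In general it is an average over $t$ of such points, all with output law $q$, and [1] time-shares between their codes. Concatenating independent codes averages the rates and at most adds the errors. This proves Theorem A as stated. $\blacksquare$

## 5. Explicit components

Corollary 1 of [1] concludes that explicit codes achieve the region. The following standard components make that conclusion self-contained as well.

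**Hash functions.** Write an input word as a string $x$ of $\nu=N\lceil\log|\mathcal X_l|\rceil$ bits. Put $G_l(x)=Ax$ over $\mathbb F_2$, where $A$ is a uniform $r_l\times\nu$ Toeplitz matrix. This takes at most $r_l+\nu=O(N)$ seed bits. For $x\neq0$, the coordinates of $Ax$ are linear forms in the seed whose coefficient vectors are distinct shifts of one nonzero vector. They are linearly independent, so $Ax$ is uniform. By linearity, $G_l$ is two-universal.

**Source codes** (compare the interval algorithm [13]). Partition $[0,1)$ into half-open intervals of lengths $p(x)=\Pr[\mathbf X_l=x]$, in lexicographic order of $x$. For an integer $0\le u<2^{s_l}$, let $e_l(u)$ be the word whose interval contains $u2^{-s_l}$. It is found letter by letter with $O(N)$ arithmetic operations. Each word receives probability at least $p(x)-2^{-s_l}$, so the distance is at most

$$
\sum_x\min\{p(x),2^{-s_l}\}=\mathbb E\min\{1,\,2^{-s_l}/p(\mathbf X_l)\}.
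$$

This tends to zero by (2) and the law of large numbers.

## 6. The state need not be updated

Lemma 2 also shows that the reduction can be made without block-Markov chaining. The idea is the familiar one of fixing a bin index [7], applied to the *input* of the source code. There, sampling from a bin is a linear operation.

**Proposition 3.** *Keep the lengths and source codes of Section 2. Let transmitter $l$ draw, once, a uniform $r_l\times m_l$ Toeplitz matrix $A_l$ and a uniform $C_l\in\{0,1\}^{r_l}$. In block $i$, let it send*

$$
e_l\big((C_l\oplus A_lM_l^i)\,\|\,M_l^i\big).
$$

*The rate bound of Theorem 1 holds, and the output is within $k\varepsilon_N$ of $q^{\otimes kN}$, where $\varepsilon_N\to0$ does not depend on $k$.*

*Proof.* The bit count is unchanged. Consider one block, with source-code inputs $B_l=(C_l\oplus A_lM_l)\|M_l$, words $\tilde X_l=e_l(B_l)$ and output $\tilde Z$. Call their joint law $\tilde p$.

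The tuple $B$ is uniform and independent of $A=(A_l)_l$. Moreover $C_l=G_l(B_l)$ for the function $G_l(v\|m)=v\oplus A_lm$. This function is two-universal: two distinct inputs never collide if they have the same $m$, and otherwise they collide with probability $2^{-r_l}$.

The law of $(\tilde X,\tilde Z)$ is within $\delta_N$ of the ideal law $p$. Hence every subtuple $D$ of $(\tilde X,\tilde Z)$ satisfies $\mathbb E|1-p(D)/\tilde p(D)|\le2\delta_N$. Taking $D=(\tilde X_S,\tilde Z)$ and $D=\tilde Z$ shows that

$$
p(\tilde X_S|\tilde Z)\big/\tilde p(\tilde X_S|\tilde Z)\to1
$$

in probability. Also, (5) remains true with $(\tilde X,\tilde Z)$ in place of $(\mathbf X,\mathbf Z)$, since probabilities of events change by at most $\delta_N$. As $\tilde X_S$ is a function of $B_S$, we obtain for nonempty $S$

$$
2^{a_S}\,\tilde p(B_S|\tilde Z)\le2^{a_S}\,\tilde p(\tilde X_S|\tilde Z)\to0\quad\text{in probability.}
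$$

Apply Lemma 2 to $(B,\tilde Z)$ as in Step 2. Together with $d(P_{\tilde Z},Q)\le\delta_N$, it gives

$$
\varepsilon_N:=\mathbb E\,d\big(P_{\tilde Z|A,C},\,Q\big)\to0 .
$$

Given $(A,C)$, the $k$ blocks are i.i.d. Subadditivity of $d$, followed by averaging over $(A,C)$, bounds the total error by $k\varepsilon_N$. $\square$

## References

1. R. Sultana and R. A. Chou, "Multiple access channel resolvability codes from source resolvability codes," *IEEE Trans. Inf. Theory* 68(6), 3608–3619, 2022. arXiv:2103.10430.
2. M. Frey, I. Bjelaković and S. Stańczak, "The MAC resolvability region, semantic security and its operational implications," arXiv:1710.02342.
3. T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory* 39, 1993.
4. Y. Steinberg, "Resolvability theory for the multiple-access channel," *IEEE Trans. Inf. Theory* 44, 1998.
5. R. A. Chou, M. R. Bloch and J. Kliewer, "Empirical and strong coordination via soft covering with polar codes," *IEEE Trans. Inf. Theory* 64, 2018. arXiv:1608.08474.
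6. R. A. Chou, M. R. Bloch and J. Kliewer, "Low-complexity channel resolvability codes for the symmetric multiple-access channel," *IEEE Information Theory Workshop*, 2014.
7. M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory* 60, 2014. arXiv:1203.0730.
8. R. A. Chou, "Private classical communication over quantum multiple-access channels," arXiv:2201.11899.
9. R. Impagliazzo and D. Zuckerman, "How to recycle random bits," *FOCS*, 1989.
10. N. Nisan and D. Zuckerman, "Randomness is linear in space," *J. Comput. Syst. Sci.* 52, 1996.
11. J. L. Carter and M. N. Wegman, "Universal classes of hash functions," *J. Comput. Syst. Sci.* 18, 1979.
12. A. J. Grant, B. Rimoldi, R. L. Urbanke and P. A. Whiting, "Rate-splitting multiple access for discrete memoryless channels," *IEEE Trans. Inf. Theory* 47, 2001.
13. T. S. Han and M. Hoshi, "Interval algorithm for random number generation," *IEEE Trans. Inf. Theory* 43, 1997.
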